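\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{exple}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dP}{\mathbb P}
\newcommand{\dE}{\mathbb E}
\newcommand{\dQ}{\mathbb Q}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\tH}{\widetilde{\mathcal H}}
\newcommand{\tN}{\widetilde N}
\newcommand{\bC}{\mathbf C}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Expansion of the modulus of continuity of stable fields]{An almost sure expansion of the modulus of continuity of operator scaling stable random fields}
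\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bierm\'e and Lacaux gave an upper bound for the modulus of continuity of harmonizable operator scaling $\al$-stable random fields, $0<\al<2$. We replace this bound by an almost sure asymptotic equality, uniform in the size and the direction of the lag. The largest increment over a compact set equals an explicit function of the amplitudes of the LePage series, up to an error whose exact order is found. It splits into a deterministic term, a totally skewed stable random field, and an asymptotically Gaussian term that obeys a law of the iterated logarithm with an explicit constant. No assumption is added to those defining the fields.
\end{abstract}
\maketitle

\section{Introduction}

A real-valued random field $X$ on $\R^d$ is \emph{operator scaling}, with exponent a $d\times d$ matrix $E$, if for all $s>0$
$$\{X(s^Ex);x\in\R^d\}\stackrel{(fdd)}{=}\{sX(x);x\in\R^d\}.$$
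Stable fields with this property and with stationary increments were constructed in \cite{BMS}. They are anisotropic, heavy-tailed counterparts of the fractional Brownian field. This paper is about those which have a harmonizable representation and an index $\al\in(0,2)$. Let $\tau_E$ be the radial part of the polar coordinates attached to $E$. Extending a result of K\^ono and Maejima \cite{KM}, Bierm\'e and Lacaux \cite[Theorem 5.1]{BL09} proved that for every compact set $K$ and every $\ve>0$, a continuous modification satisfies
\begin{equation}\label{BL}
\lim_{\delta\downarrow0}\ \sup_{\substack{x,y\in K\\0<\|x-y\|\le\delta}}\frac{|X(x)-X(y)|}{\tau_E(x-y)\,|\log\tau_E(x-y)|^{1/\al+1/2+\ve}}=0\quad\text{a.s.}
\end{equation}

Later work has concentrated on the power of the logarithm and on larger classes of fields. Conditionally sub-Gaussian series are treated in \cite{BL15}, and an approach through maximal moments is developed in \cite{Xiao,PRX}. By wavelet methods, Ayache and Boutard \cite{AB} obtained the power $1/\al+\ve$ for $\al<1$. Ayache and Xiao \cite{AX} then showed that $1/\al$ is the optimal power for harmonizable fractional stable motion, for all $\al\in(0,2)$; see \cite{AL} for multifractional fields. These results compare the increments with a deterministic function. They describe the rare scales at which one term of the LePage series is very large, and do not give the size of the modulus at a given scale.

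We determine this size at all small scales simultaneously. Let
$$\Delta_K(u)=\max_{x\in K}|X(x+u)-X(x)|,$$
where $K$ is compact with nonempty interior. Let $\rho(u)$ be the scale parameter of $X(u)$, suitably normalized, and put $L=\operatorname{trace}(E)\log(1/\rho(u))$. The LePage series of $X(\cdot+u)-X(\cdot)$ is a sum of plane waves, whose amplitudes we denote by $w_n(u)$. Our main result, Theorem \ref{main}, states that almost surely, as $u\to0$ in any manner,
\begin{equation}\label{intro1}
\la\,\Delta_K(u)=L+\sum_n\log I_0\big(\la w_n(u)\big)+O(\log L).
\end{equation}
Here $I_0$ is the modified Bessel function and $\la$ is an explicit multiple of $L^{1/\al}/\rho(u)$. The order of the error is exact: it equals $(\operatorname{trace}(E)/\al-1/2)\log L$ plus a term bounded in probability. From \eqref{intro1} we derive, in Theorem \ref{three},
\begin{equation}\label{intro2}
\Delta_K(u)=\rho(u)\,b(L)+S(u)+\rho(u)L^{1/2-1/\al}G(u).
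\end{equation}
The function $b$ is explicit, of order $L^{1-1/\al}$ if $\al\ne1$ and $\log L$ if $\al=1$. The field $S$ is the compensated sum of the amplitudes; it is continuous, operator scaling and totally skewed $\al$-stable. The term $G(u)$ is asymptotically Gaussian and satisfies a law of the iterated logarithm. In particular the last term of \eqref{intro2} is almost surely $o(\rho(u))$, whereas \eqref{BL} and its refinements only locate $\Delta_K(u)$ within $\rho(u)$ times a positive power of $L$. To our knowledge, \eqref{intro1} and \eqref{intro2} are new even for $d=1$. They give an analogue of L\'evy's modulus of continuity, with limit $1$ and a random gauge. As by-products, we get the limit law of the modulus and the exact class of functions that can replace the logarithmic factor in \eqref{BL}.

As in \cite{KM,BL09}, we condition in a LePage series, but we use uniform phases rather than Gaussian multipliers. The increments then behave like about $e^L$ independent samples, as in Derrida's random energy model \cite{Der}. The lower bound is a second moment argument in the tradition of Salem and Zygmund \cite{SZ} and Hal\'asz \cite{Hal}, with tail estimates of Bahadur--Rao type \cite{BR}. The randomness of the frequencies lets us couple the values at two distant points with independent ones, although the spectral density is only continuous. The orders $L^{1-1/\al}$ and $\log L$ are those of the entropy conditions of Marcus and Pisier \cite{MP} and Talagrand \cite{Tal}. Integrals of $\log I_0$ like ours occur in the tails of random Euler products \cite{GS,Lam}.

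Section \ref{HR} introduces the fields and their series representation. Sections \ref{AM} and \ref{PH} contain the two sets of tools, on amplitudes and on phases and frequencies; three proofs are deferred to the Appendix. The expansions are proved in Section \ref{EX} and applied to the modulus of continuity in Section \ref{MO}.

\section{Harmonizable representation and LePage series}\label{HR}

Let $\al\in(0,2)$. Let $E$ be a real $d\times d$ matrix whose eigenvalues have real parts larger than $1$, and put $q=\operatorname{trace}(E)$. Let $\psi:\R^d\to[0,\infty)$ be continuous, positive outside $0$, and such that $\psi(s^{E^t}\xi)=s\psi(\xi)$ for $s>0$. The harmonizable operator scaling stable random field of \cite{BMS,BL09} is
$$X(x)=\Re\int_{\R^d}\big(e^{i\ip x\xi}-1\big)\psi(\xi)^{-1-q/\al}\,W_\al(d\xi),$$
where $W_\al$ is a complex isotropic $\al$-stable random measure with Lebesgue control measure.

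Put $\nu(d\xi)=C_\al\psi(\xi)^{-\al-q}d\xi$. Let $(z_n,\xi_n)_n$ be a Poisson process on $(0,\infty)\times\R^d$ with intensity $\Pi=z^{-1-\al}dz\,\nu(d\xi)$, and let $\cF$ be the $\sigma$-field it generates. Let $(\theta_n)_n$ be i.i.d.\ uniform angles, independent of $\cF$. For the right value of $C_\al$, the series
\begin{equation}\label{series}
\sum_n z_n\big(\cos(\ip x{\xi_n}+\theta_n)-\cos\theta_n\big)
\end{equation}
converges a.s.\ for each $x$ and has the finite dimensional distributions of $X$. This is the LePage series of \cite[Proposition 4.2]{BL09} with multipliers $e^{i\theta_n}$. From now on $X$ is the continuous modification of \eqref{series}. Since $\nu(s^{E^t}B)=s^{-\al}\nu(B)$, the measure $\Pi$ is invariant under $(z,\xi)\mapsto(sz,s^{-E^t}\xi)$. We refer to this property as \emph{scaling}.

For $u\in\R^d$ define
$$w_n(u)=z_n|e^{i\ip u{\xi_n}}-1|,\qquad \rho(u)=\Big(\int|e^{i\ip u\xi}-1|^\al\,\nu(d\xi)\Big)^{1/\al},$$
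and, for $u\neq0$, $\ell(u)=2+|\log\rho(u)|$. The $w_n(u)$ form a Poisson process with intensity $\rho(u)^\al w^{-1-\al}dw$, and $|w_n(u)-w_n(u')|\le w_n(u-u')$. Like $\tau_E$, the function $\rho$ is continuous, positive outside $0$, and satisfies $\rho(s^Eu)=s\rho(u)$. Hence $\rho\asymp\tau_E$.

We write $c,C$ for positive constants depending only on $\al,E,\psi,K$, and $\bC$ for a.s.\ finite random constants. In almost sure statements, the constant in $O(\cdot)$ may be random. Lebesgue measure is written $|\cdot|$. We use \eqref{BL} as an a priori estimate, in the following form: on each compact set, almost surely,
\begin{equation}\label{crude}
|X(x)-X(y)|\le\bC\,\rho(x-y)\,\ell(x-y)^{1+1/\al}\qquad(x\ne y).
\end{equation}

Distances and nets always refer to $\rho(x-y)$. The function $\rho^{\al\wedge1}$ is even and subadditive, and $|\{\rho\le s\}|=Cs^q$. So for $\ve\le1$, a set of diameter at most $R$ has an $\ve R$-net with at most $C\ve^{-q}$ points. Also, $\rho(u-u')\le\ve\rho(u)$ implies $|\rho(u')/\rho(u)-1|\le C\ve^{\al\wedge1}$. Finally, fix $\ve_0\in(0,1)$ such that all eigenvalues of $E$ have real part larger than $1+\ve_0$. Then $\|s^E\|\le Cs^{1+\ve_0}$ for $s\le1$, and polar coordinates give
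\begin{equation}\label{kernel}
|e^{i\ip y\xi}-1|\le C\min\big(1,\rho(y)\psi(\xi)\big)^{1+\ve_0}.
\end{equation}

\section{Sums of amplitudes}\label{AM}

For $t\ge0$ let $I_0(t)=\dE e^{t\cos\theta_1}$ and
$$g(t)=\log I_0(t),\qquad r(t)=t-g(t),\qquad h(t)=tg'(t)-g(t).$$
The derivatives $g'(t)$ and $g''(t)$ are the mean and the variance of $\cos\phi$ under the law proportional to $e^{t\cos\phi}d\phi$. Thus $0\le g'(t)\le t\wedge1$ and $0\le h'(t)\le t$, the function $g$ is convex, and $r$ is increasing and concave. Since $h=r-tr'$ and $I_0(t)\sim e^t/\sqrt{2\pi t}$ at infinity,
\begin{equation}\label{hr}
c(t\wedge1)^2\le h(t)\le r(t)\le C\log(1+t).
\end{equation}
The constants in our results are
$$\beta=\int_0^\infty\frac{h(t)}{t^{1+\al}}\,dt,\qquad \sigma_0^2=\int_0^\infty\frac{r(t)^2}{t^{1+\al}}\,dt,\qquad \gamma=\int_0^\infty\frac{g(t)-t\ind_{t>1}}{t^2}\,dt .$$
Integration by parts gives $\beta=(\al-1)\int g(t)t^{-1-\al}dt$ if $\al>1$, $\beta=(1-\al)\int r(t)t^{-1-\al}dt$ if $\al<1$, and $\beta=1$ if $\al=1$.

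We first bound the $\ell^2$ norm $\|w(y)\|$ of the sequence $(w_n(y))_n$. For $j\in\mathbb Z$, say that $n$ is in \emph{shell} $j$ if $2^j\le\psi(\xi_n)<2^{j+1}$, and then put $z_n'=2^jz_n$. By scaling, the $z'_n$ of the different shells form i.i.d.\ Poisson processes with intensity $Cz^{-1-\al}dz$. With $J(y)=\lfloor\log_2(1/\rho(y))\rfloor$, \eqref{kernel} gives
\begin{equation}\label{shell}
w_n(y)\le C\rho(y)\,2^{-\ve_0|j-J(y)|}z_n'\qquad\text{for $n$ in shell $j$.}
\end{equation}

\begin{lemma}\label{l2}
Almost surely, $\|w(y)\|\le\bC\rho(y)\ell(y)^{2/\al}$ for all $y\ne0$.
\end{lemma}
\begin{proof}
The sum of the $z_n'^2$ over shell $j$ is positive $\al/2$-stable. By the Borel--Cantelli lemma it is at most $\bC(2+|j|)^{4/\al}$ for all $j$. Now sum the squares in \eqref{shell}.
\end{proof}

For $f\in L^2(\Pi)$, let $\tN(f)$ be the compensated sum of $f$ over the points $(z_n,\xi_n)$. Inside such integrals, $w(y)$ stands for the function $z|e^{i\ip y\xi}-1|$.

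\begin{lemma}\label{bern}
Assume that $|f|\le C\sum_{i=1}^2\log(1+\la_iw(y_i))$, and let $M=\sum_{i=1}^2(\la_i\rho(y_i))^\al$. Then $\dP(|\tN(f)|>x)\le2\exp(-c\min(x^2/M,x))$ for all $x>0$.
\end{lemma}
\begin{proof}
For a small constant $s_0$ we have $\int(e^{s_0|f|}-1-s_0|f|)\,d\Pi\le CM$, because $t^2$ near $0$ and $t^{\al/2}$ near infinity are integrable against $t^{-1-\al}dt$. Hence $\dE e^{s\tN(f)}\le e^{CMs^2}$ for $|s|\le s_0$, and Chernoff's bound applies.
\end{proof}

For $u\ne0$ and $\la>0$, write $\mu=\la\rho(u)$ and
$$\La_u(\la)=\sum_ng(\la w_n(u)),\qquad \cH_u(\la)=\sum_nh(\la w_n(u)),\qquad \tH_u(\la)=\cH_u(\la)-\beta\mu^\al.$$
The last variable is centered. We say that $(u',\la')$ is \emph{$\ve$-close} to $(u,\la)$ if $\rho(u-u')\le\ve\rho(u)$ and $|\la-\la'|\le\ve\la$.

\begin{lemma}\label{unif}
Almost surely, the following hold for all $(u,\la)$ with $\mu\ge1$.

{\rm(a)} If $(u',\la')$ is $\ve$-close to $(u,\la)$ and $\ve\le1/2$, then
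$$|\La_u(\la)-\La_{u'}(\la')|+|\tH_u(\la)-\tH_{u'}(\la')|\le\bC\,\ve^{(\al\wedge1)/2}\mu^2\ell(u)^{4/\al}.$$

{\rm(b)} $|\tH_u(\la)|\le\bC\big(\mu^{\al/2}\sqrt{\log(\mu+\ell(u))}+\log(\mu+\ell(u))\big)$.
\end{lemma}
\begin{proof} See the Appendix.\end{proof}

We can now introduce the field $S$. Put $\chi(\ve)=\ve^{1-\al}/(\al-1)$ if $\al\ne1$, and $\chi(\ve)=\log(1/\ve)$ if $\al=1$. Let $S(0)=0$ and, for $u\ne0$,
\begin{equation}\label{defS}
S(u)=\lim_{\ve\downarrow0}\Big(\sum_nw_n(u)\ind_{w_n(u)>\ve\rho(u)}-\rho(u)\chi(\ve)\Big).
\end{equation}
For each $u$ this limit exists a.s., and $S(u)/\rho(u)$ has a totally skewed $\al$-stable law that does not depend on $u$. For $\al<1$, $S(u)$ is just $\sum_nw_n(u)$. By scaling, $S$ is operator scaling with exponent $E$. Let
$$m(\mu)=\frac{\beta\mu^{\al-1}}{\al-1}\quad\text{if }\al\ne1,\qquad m(\mu)=\log\mu+\gamma\quad\text{if }\al=1.$$

\begin{prop}\label{propS}
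The field $S$ has a continuous modification, still denoted by $S$. Almost surely, for all $(u,\la)$ with $\mu\ge1$,
\begin{equation}\label{decomp}
\La_u(\la)=\mu\,m(\mu)+\la S(u)-R_u(\la),\qquad R_u(\la)=\int_1^\infty\tH_u(s\la)\,\frac{ds}{s^2},
\end{equation}
and $R_u(\la)$ satisfies the bound of Lemma \ref{unif}{\rm(b)}. For each fixed $(u,\la)$ we have $R_u(\la)=\tN(r(\la w(u)))$ a.s.
\end{prop}
\begin{proof}
The derivative in $\la$ of $\La_u(\la)/\la-\rho(u)m(\la\rho(u))$ is $\tH_u(\la)/\la^2$. Since $\al/2<1$, Lemma \ref{unif} shows that this function converges as $\la\to\infty$, locally uniformly in $u\ne0$, to a continuous limit $S^*(u)$. This gives \eqref{decomp} with $S^*$ in place of $S$, and integrating Lemma \ref{unif}(b) gives the bound on $R$. Taking $\mu=1$ and using Lemma \ref{l2}, we get $|S^*(u)|\le\bC\rho(u)\ell(u)^{4/\al}$, so that $S^*(u)\to0$ as $u\to0$.

Now fix $(u,\la)$. In \eqref{defS}, write $\la w_n=g(\la w_n)+r(\la w_n)$ and compensate the second sum. This gives, almost surely,
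$$\la S(u)=\La_u(\la)+\tN(r(\la w(u)))+\lim_{\ve\downarrow0}\Big(\mu^\al\int_{\ve\mu}^\infty\frac{r(t)}{t^{1+\al}}dt-\mu\chi(\ve)\Big).$$
The last limit is $-\mu m(\mu)$, by the formulas for $\beta$ if $\al\ne1$ and by the definition of $\gamma$ if $\al=1$. The compensated sum has variance $\sigma_0^2\mu^\al=o(\la^2)$ as $\la\to\infty$. Hence $S(u)=S^*(u)$ a.s., and comparison with \eqref{decomp} identifies $R_u(\la)$.
\end{proof}

\section{Phases and frequencies}\label{PH}

The first lemma gives the tail of a sum of waves at one point.

\begin{lemma}\label{tail}
Let $(t_n)$ be a finite family of nonnegative numbers and let $(\phi_n)$ be i.i.d.\ uniform angles. Put $F=\sum t_n\cos\phi_n$, $\La=\sum g(t_n)$, $\cH=\sum h(t_n)$ and $V=\sum(t_n\wedge1)^2$. The following hold for $a\in\R$, with absolute constants.

{\rm(a)} $\dP(F>a)\le C(1+V)^{-1/2}e^{\La-a}$.

{\rm(b)} If $V\ge C$ and $|a-\La-\cH|\le cV$, then
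$$\dP(F>a)\ge cV^{-1/2}\exp\big(\La-a-C(a-\La-\cH)^2/V\big).$$

{\rm(c)} If some $t_n$ is in $[1,2]$ and $0<\eta\le1$, then $\dP(a-\eta<F\le a)\le C\sqrt\eta\,e^{\La-a}$.
\end{lemma}
\begin{proof} See the Appendix.\end{proof}

The second lemma will be used to compare two points. For $v\neq0$, define a probability density $p_v$ by $p_v(\zeta)d\zeta=\rho(v)^{-\al}|e^{i\ip v\zeta}-1|^\al\nu(d\zeta)$.

\begin{lemma}\label{freq}
Let $\zeta$ have density $p_v$, and let $\mu=\rho(v)$.

{\rm(a)} $\dE\sin^2(\ip y\zeta/2)\ge c\min(1,\rho(y)/\mu)^\al$ for all $y$.

{\rm(b)} For each $\ve\in(0,1)$ there is a Borel set $\mathcal B$, with $|\mathcal B|\le C\mu^q\ve^{-C}$, that has the following property. If $y\notin\mathcal B$, some function $\Upsilon_y(\zeta)$ of $\zeta$ is a uniform angle and differs from $\ip y\zeta$ by at most $\ve$ modulo $2\pi$.

{\rm(c)} $\dP(\mu\psi(\zeta)\le1)\ge c$, and $\dP(|\log(\mu\psi(\zeta))|>x)\le Ce^{-cx}$ for $x>0$.
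\end{lemma}
\begin{proof} See the Appendix.\end{proof}

\section{Expansion of the largest increment}\label{EX}

Let $K\subset\R^d$ be a compact set with nonempty interior. For $0<\rho(u)<1$ put
$$L(u)=q\log\frac1{\rho(u)},\qquad \la(u)=\frac1{\rho(u)}\Big(\frac{L(u)}\beta\Big)^{1/\al}.$$
Let $\kappa=q/\al-1/2$, which is positive since $q>1$. Here is our main result.

\begin{theorem}\label{main}
Let $\al\in(0,2)$, and define $\cE(u)$ by
$$\la(u)\,\Delta_K(u)=L(u)+\sum_n\log I_0\big(\la(u)w_n(u)\big)+\cE(u).$$

{\rm(i)} Almost surely, $\displaystyle\limsup_{u\to0}\frac{|\cE(u)|}{\log L(u)}<\infty$.

{\rm(ii)} $\displaystyle\lim_{s\to\infty}\limsup_{u\to0}\dP\big(|\cE(u)-\kappa\log L(u)|>s\big)=0$.

\noindent In particular, $\log L(u)$ cannot be replaced in {\rm(i)} by a function of smaller order.
\end{theorem}

\begin{proof}
Step 1 rescales the increments. Steps 2 and 3 give the lower bound for a fixed $u$, and Step 4 the upper bound. Step 5 proves (i).

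\medskip\noindent{\bf Step 1.}
Fix $u$ with $L=L(u)$ large. Write $\la=\la(u)$, $\mu=(L/\beta)^{1/\al}$, $v=\la^Eu$ and $K_\la=\la^EK$. Then $\rho(v)=\mu$, $|K_\la|=\la^q|K|$ and
\begin{equation}\label{vol}
\la^qL^{-1/2}=\beta^{-q/\al}e^{L+\kappa\log L}.
\end{equation}
Put $t_n=\la w_n(u)$, $\zeta_n=\la^{-E^t}\xi_n$ and $\phi_n=\theta_n+\arg(e^{i\ip u{\xi_n}}-1)$. The continuous field $F(x)=\la\big(X(\la^{-E}x+u)-X(\la^{-E}x)\big)$ satisfies $\la\Delta_K(u)=\max_{K_\la}|F|$, and for each $x$, almost surely,
$$F(x)=\sum_nt_n\cos(\phi_n+\ip x{\zeta_n}).$$
The points $(t_n,\zeta_n)$ form a Poisson process with intensity $\mu^\al t^{-1-\al}dt\,p_v(\zeta)d\zeta$. The $\phi_n$ are i.i.d.\ uniform and independent of $\cF$. Write $\La=\La_u(\la)$ and $\cH=\cH_u(\la)$, and note that $\dE\cH=L$. Given $\cF$, the field $F$ is stationary and symmetric, and $\dE(e^{F(x)}|\cF)=e^\La$.

\medskip\noindent{\bf Step 2.}
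We claim that there is $c_0>0$ with the following property. For every $A\ge1$, if $L$ is large enough and $0\le s\le A\log L$, then
\begin{equation}\label{lower}
\dP\big(\cE(u)<\kappa\log L-s\big)\le C_Ae^{-c_0s}.
\end{equation}
Only constants carrying the index $A$, the exponents $D,D'$ below and the threshold for $L$ may depend on $A$.

Choose $D>0$ such that $\dE\sum t_n^2\ind_{t_n\le L^{-D}}\le L^{-A}$. Call $n$ \emph{large} if $t_n>L^{-D}$, and \emph{small} otherwise. There are finitely many large indices. Let $F^\circ(x)$, $\La^\circ$, $\cH^\circ$, $V^\circ$ be the sums over them of $t_n\cos(\phi_n+\ip x{\zeta_n})$, $g(t_n)$, $h(t_n)$, $(t_n\wedge1)^2$. Let $N_1$ be the number of $t_n$ in $[1,2]$. For a small constant $\eta_0$, let $\mathcal A$ be the event on which
$$\sum_{\rm small}t_n^2\le1,\qquad\sum_{\rm large}t_n\le L^{D'},\qquad cL\le N_1\le V^\circ\le CL,\qquad|\cH-L|\le\sqrt{\eta_0sL}.$$
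We have $\sum_{\rm large}t_n\le L^D\sum t_n^2$, and $\mu^{-2}\sum t_n^2$ has a fixed $\al/2$-stable law. So for $D'$ large, Markov's inequality and Lemma \ref{bern} give
\begin{equation}\label{Ac}
\dP(\mathcal A^c)\le C_AL^{-A}+2e^{-c\eta_0s}.
\end{equation}

We now condition on the $t_n$, assume that $\mathcal A$ holds, and write $\dP'$, $\dE'$ for the conditional law and expectation. Under $\dP'$, the $\zeta_n$ are i.i.d.\ with density $p_v$ and independent of the phases, and $F^\circ$ is stationary. Both $\La-\La^\circ$ and $\cH-\cH^\circ$ lie in $[0,1]$. Put
$$a=\La^\circ+L+\kappa\log L-s+2,\qquad \varpi=L^{-1/2}e^{\La^\circ-a},\qquad P=\dP'(F^\circ(0)>a).$$
We have $|a-\La^\circ-\cH^\circ|\le\sqrt{\eta_0sL}+C_A\log L$. If $\eta_0$ is small enough, independently of $A$, Lemma \ref{tail}(b) and \eqref{vol} give
\begin{equation}\label{first}
P\ge c\,e^{-s/4}\varpi,\qquad |K_\la|\,\varpi\ge c\,e^s.
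\end{equation}

\medskip\noindent{\bf Step 3.}
We give two bounds for $P(y)=\dP'(F^\circ(0)>a,\,F^\circ(y)>a)$.

Let $\eta=L^{-1-2A}$, and let $\mathcal B$ be the set of Lemma \ref{freq}(b) for $\ve=\eta L^{-D'}$. Then $|\mathcal B|\le L^{C_A}$. If $y\notin\mathcal B$, the variable $\sum_{\rm large}t_n\cos(\phi_n+\Upsilon_y(\zeta_n))$ is an independent copy of $F^\circ(0)$, and it differs from $F^\circ(y)$ by at most $\eta$. By Lemma \ref{tail}(c),
\begin{equation}\label{far}
P(y)\le P\cdot\dP'(F^\circ(0)>a-\eta)\le P^2+CL^{-A}\varpi P\qquad(y\notin\mathcal B).
\end{equation}

For an arbitrary $y$, we use that $P(y)\le\dP'\big((F^\circ(0)+F^\circ(y))/2>a\big)$. Given the $\zeta_n$, this half-sum has the form considered in Lemma \ref{tail}, with amplitudes $t_n^*=t_n|\cos(\ip y{\zeta_n}/2)|$. Let $\La^*$ and $V^*$ be the corresponding sums, and put
$$Y=\sum_{t_n\in[1,2]}\sin^2(\ip y{\zeta_n}/2).$$
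By convexity, $g(xt)\le xg(t)$ for $x\in[0,1]$, so $\La^\circ-\La^*\ge cY$. Also $V^*\ge N_1-Y$. Distinguishing the cases $Y\le N_1/2$ and $Y>N_1/2$, we find
$$(1+V^*)^{-1/2}e^{\La^*-\La^\circ}\le CL^{-1/2}e^{-cY}.$$
Now $Y$ is a sum of $N_1\ge cL$ i.i.d.\ variables with values in $[0,1]$. Lemmas \ref{tail}(a) and \ref{freq}(a) therefore give
$$P(y)\le C\varpi\,\dE'e^{-cY}\le C\varpi\exp\big(-c\min(\rho(y)^\al,L)\big).$$
It follows that
\begin{equation}\label{near}
\int_{\mathcal B}P(y)\,dy\le C\varpi\Big(\int_{\R^d}e^{-c\rho(y)^\al}dy+|\mathcal B|e^{-cL}\Big)\le C_A\varpi.
\end{equation}

Let $Z=|\{x\in K_\la:F^\circ(x)>a\}|$, so that $\dE'Z=|K_\la|P$. By Chebyshev's inequality, \eqref{far}, \eqref{near} and \eqref{first},
$$\dP'(Z=0)\le\frac{CL^{-A}\varpi}{P}+\frac{C_A\varpi}{|K_\la|P^2}\le C_Ae^{-s/2}.$$
Fix a dense sequence in $K_\la$. If $Z>0$, let $x^*$ be its first term at which $F^\circ>a$. The point $x^*$ depends only on the Poisson points with large index, and these are independent of the others. Hence $\dE[(F-F^\circ)(x^*)^2;Z>0]\le L^{-A}$. Together with \eqref{Ac}, this shows that outside an event of probability at most $C_Ae^{-c_0s}$,
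$$\la\Delta_K(u)\ge F(x^*)\ge a-1\ge\La+L+\kappa\log L-s.$$
This proves \eqref{lower}.

\medskip\noindent{\bf Step 4.}
We turn to the upper bound in (ii), and condition on $\cF$. Let $T=[0,1]^d$. Write $F=F_0+F_1$, where $F_0$ is the sum over the indices with $t_n\in[1,2]$ and $\psi(\zeta_n)\le1/\mu$. Split $\La=\La_0+\La_1$ accordingly. By Lemma \ref{freq}(c), the number $N_0$ of these indices is Poisson with mean of order $L$. So we may assume that $cL\le N_0\le CL$, an event whose probability tends to $1$.

For these indices $\|\zeta_n\|\le C/\mu$. The second derivatives of $F_0$ are thus bounded by $CN_0\mu^{-2}\le C$. Arguing one coordinate at a time, we see that $\max_TF_0$ exceeds the maximum of $F_0$ over the vertices of $T$ by at most $C$. As $F_0$ and $F_1$ are conditionally independent, Lemma \ref{tail}(a) gives, for any $\cF$-measurable level $a$,
\begin{equation}\label{cube}
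\dP\big(\max_TF>a\,\big|\,\cF\big)\le CL^{-1/2}e^{\La_0-a}\,\dE\big(e^{\max_TF_1}\,\big|\,\cF\big)=CL^{-1/2}e^{\La-a}\,\dE_\dQ\, e^{\max_T(F_1-F_1(0))}.
\end{equation}
Here $\dQ$ has density $e^{F_1(0)-\La_1}$ with respect to $\dP(\cdot|\cF)$. Under $\dQ$ the phases are still independent, and $F_1(y)-F_1(0)$ has mean $\sum t_ng'(t_n)(\cos\ip y{\zeta_n}-1)\le0$, the sum being over the indices of $F_1$. The $n$th term of $F_1(y)-F_1(y')$ is bounded in absolute value by $2\la w_n(\la^{-E}(y-y'))$. Put
$$\Xi=\sup_{y\in[-1,1]^d\setminus\{0\}}\la\,\|w(\la^{-E}y)\|\,\rho(y)^{-1/2}.$$
This variable is finite by Lemma \ref{l2}, and by scaling its law does not depend on $u$. By Hoeffding's lemma, the centered version of $F_1-F_1(0)$ has sub-Gaussian increments on $T$ under $\dQ$, with parameter $C\,\Xi\,\rho(y-y')^{1/2}$. The covering numbers of $T$ are polynomial. Dudley's entropy bound, in its tail form \cite[Chapter 11]{LT}, then shows that the last expectation in \eqref{cube} is at most $Ce^{C\Xi^2}$.

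The set $K_\la$ is covered by $C\la^q$ translates of $T$. Take $a=\La+L+\kappa\log L+s$. Stationarity, symmetry and \eqref{vol} give
$$\dP\big(\cE(u)>\kappa\log L+s\,\big|\,\cF\big)\le Ce^{C\Xi^2-s}\qquad\text{if }cL\le N_0\le CL.$$
With \eqref{lower} for $A=1$, this proves (ii).

\medskip\noindent{\bf Step 5.}
For large integers $k$, let $U_k=\{u:k\le L(u)<k+1\}$. On $U_k$ we have $\rho\asymp e^{-k/q}$, $\ell\asymp k$ and $\la\rho\asymp k^{1/\al}$. For a new exponent $D>0$, let $\mathcal N_k(D)$ be a $k^{-D}e^{-k/q}$-net of $U_k$ with at most $Ck^{Dq}$ points. If $u\in U_k$ and $u'$ is a nearest point of this net, then $(u',\la(u'))$ is $Ck^{-(\al\wedge1)D}$-close to $(u,\la(u))$. By \eqref{crude} and Lemma \ref{unif}(a), we can fix a deterministic $D$ such that $\cE(u)-\cE(u')=O(1)$ a.s., uniformly in $k$ and $u$. So it is enough to prove (i) on the nets.

Apply \eqref{lower} with $s=A\log L$ and $c_0A>Dq+1$. By the Borel--Cantelli lemma, a.s.\ $\cE\ge-A\log L$ on $\mathcal N_k(D)$ for all large $k$.

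For the upper bound, let $\mathcal X_k$ be a $k^{-D}e^{-k/q}$-net of $K$ with at most $Ck^{Dq}e^k$ points. By \eqref{crude}, if $D$ was taken large enough, replacing $K$ by $\mathcal X_k$ changes $\la(u)\Delta_K(u)$ by $O(1)$ for $u\in U_k$. For such $u$ and any $x$, Markov's inequality gives
$$\dP\big(\la|X(x+u)-X(x)|>\La+L+A\log k\,\big|\,\cF\big)\le2e^{-k}k^{-A}.$$
Sum over $x\in\mathcal X_k$ and $u\in\mathcal N_k(D)$, and take $A>2Dq+1$. The Borel--Cantelli lemma completes the proof.
\end{proof}

We now separate the contributions to the sum in Theorem \ref{main}. Let
$$b(L)=\frac{\al}{\al-1}\,\beta^{1/\al}L^{1-1/\al}\quad\text{if }\al\ne1,\qquad b(L)=\log L+1+\gamma\quad\text{if }\al=1,$$
and $\sigma=\beta^{1/\al-1/2}\sigma_0$.

\begin{theorem}\label{three}
Let $\al\in(0,2)$, and define $G(u)$ by
$$\Delta_K(u)=\rho(u)\,b(L(u))+S(u)+\rho(u)\,L(u)^{1/2-1/\al}\,G(u).$$
As $u\to0$, $G(u)$ converges in law to $\mathcal N(0,\sigma^2)$. Moreover, for each choice of sign,
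$$\limsup_{u\to0}\frac{\pm G(u)}{\sqrt{2\log L(u)}}=\sigma\quad\text{a.s.}$$
For each $u_0\neq0$, the same holds along the curve $u=s^Eu_0$, $s\downarrow0$.
\end{theorem}

\begin{proof}
Write $R(u)=R_u(\la(u))$. If $\beta\mu^\al=L$, then $L/\mu+m(\mu)=b(L)$. Hence \eqref{decomp} gives
$$G(u)=\beta^{1/\al}L(u)^{-1/2}\big(\cE(u)-R(u)\big),$$
and by Theorem \ref{main}(i) we may neglect $\cE$. By Proposition \ref{propS}, $R(u)$ has the law of $\mathcal Y(L(u)/\beta)$, where $\mathcal Y$ is the centered pure jump L\'evy process whose L\'evy measure is the image of $t^{-1-\al}dt$ under $r$. The variable $\mathcal Y(1)$ has variance $\sigma_0^2$ and, by \eqref{hr}, a finite exponential moment. This gives the convergence in law. By Cram\'er's moderate deviation theorem \cite[Chapter VIII]{Pet}, for each $x>0$,
\begin{equation}\label{md}
\dP\big(\pm\mathcal Y(t)>x\sigma_0\sqrt{2t\log t}\,\big)=t^{-x^2+o(1)}\qquad(t\to\infty).
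\end{equation}
Let $\Psi(u)=\sigma_0\sqrt{2L(u)\log L(u)/\beta}$. It remains to show that $\limsup\pm R/\Psi=1$.

\emph{Upper bound.} Let $x>1$, and choose $\eta>0$ with $1+q\eta<x^2$. We use the nets of Step 5. By \eqref{md} and the Borel--Cantelli lemma, a.s.\ $|R|\le x\Psi$ on $\mathcal N_k(\eta)$ for large $k$.

Next let $u\in\mathcal N_k(D)$, let $u'$ be a nearest point of $\mathcal N_k(\eta)$, and write $\la=\la(u)$, $\la'=\la(u')$. Since $r$ is increasing and subadditive,
$$|r(\la w(u))-r(\la'w(u'))|\le r(|\la-\la'|w(u))+r(\la'w(u-u')).$$
Lemma \ref{bern} applies with $M\le Ck^{1-c\eta}$, and gives
$$\dP\big(|R(u)-R(u')|>\sqrt k\big)\le2\exp\big(-c\min(k^{c\eta},\sqrt k)\big).$$
So for any fixed $D$, a.s.\ $|R|\le(x+o(1))\Psi$ on $\mathcal N_k(D)$.

Finally, for any $u\in U_k$ and $s_k=k^{4/(2-\al)}$, write
$$R(u)=\int_1^{s_k}\tH_u(s\la(u))\,\frac{ds}{s^2}+\frac{R_u(s_k\la(u))}{s_k}.$$
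The second term is $O(1)$ by Proposition \ref{propS}. If $D$ is large, Lemma \ref{unif}(a) shows that the first one changes by $O(1)$ when $u$ is moved to a nearest point of $\mathcal N_k(D)$. Hence $\limsup|R|/\Psi\le x$.

\emph{Lower bound.} Let $0<x<1$, and choose $\eta\in(0,1)$ with $(1+\eta)x^2<1$. Let $u_k$ be the point of the curve at which $\rho(u_k)=\exp(-k^{1+\eta})$. The sets
$$W_k=\{\xi:|\log(\rho(u_k)\psi(\xi))|\le k^\eta/4\}$$
are disjoint. Write $R(u_k)=R_k'+R_k''$, where $R'_k$ is the compensated sum over $\xi_n\in W_k$. The $R_k'$ are independent. By Lemma \ref{freq}(c), $R_k'$ has the law of $\mathcal Y((1-\ve_k)L(u_k)/\beta)$ with $\ve_k\le Ce^{-ck^\eta}$, and $R_k''$ has variance $\sigma_0^2\ve_kL(u_k)/\beta$. These variances are summable, so $R_k''\to0$ a.s. By \eqref{md},
$$\dP(\pm R_k'>x\Psi(u_k))=k^{-(1+\eta)x^2+o(1)},$$
which is not summable. The second Borel--Cantelli lemma gives $\limsup\pm R(u_k)/\Psi(u_k)\ge x$.
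\end{proof}

\begin{exple}
For $d=1$, $E=1/H$ and $\psi(\xi)=|\xi|^H$ with $0<H<1$, the field $X$ is the harmonizable fractional stable motion. Here $\rho(u)=\rho(1)|u|^H$, and $L(u)-\log(1/|u|)$ is constant. If $\al\neq1$, then almost surely, as $u\downarrow0$,
$$\max_{0\le x\le1}|X(x+u)-X(x)|=\frac{\al\beta^{1/\al}\rho(1)}{\al-1}\,u^H|\log u|^{1-1/\al}+S(u)+O\Big(u^H\frac{\sqrt{\log|\log u|}}{|\log u|^{1/\al-1/2}}\Big),$$
and $O$ cannot be replaced by $o$.
\end{exple}

\begin{rem}
We do not identify a limit law for the tight family $\cE(u)-\kappa\log L(u)$, nor the value of the upper limit in Theorem \ref{main}(i).
\end{rem}

\section{Modulus of continuity}\label{MO}

The expansions are uniform in the lag, so they pass to
$$\omega(\delta)=\max\{|X(x)-X(y)|:x,y\in K,\ \tau_E(x-y)\le\delta\}.$$
Put $L_\delta=q\log(1/\delta)$ and
$$\Gamma(\delta)=\max_{\tau_E(v)\le1}\big\{\rho(v)\,b(L_\delta)+\delta^{-1}S(\delta^Ev)\big\}.$$
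Let $\rho_*$ be the maximum of $\rho$ on $\{\tau_E\le1\}$, and let $\mathcal M$ be the set on which it is attained.

\begin{cor}\label{modulus}
Almost surely, as $\delta\downarrow0$,
\begin{equation}\label{om}
\frac{\omega(\delta)}\delta=\Gamma(\delta)+O\big(L_\delta^{1/2-1/\al}\sqrt{\log L_\delta}\,\big)\qquad\text{and}\qquad\frac{\omega(\delta)}{\delta\,\Gamma(\delta)}\to1.
\end{equation}
If $\al<1$, then $\omega(\delta)/\delta$ converges in law to $\max_{\tau_E\le1}S$. If $\al\ge1$, then $\omega(\delta)/\delta-\rho_*b(L_\delta)$ converges in law to $\max_{\mathcal M}S$, and $\liminf_{\delta\downarrow0}\omega(\delta)/(\delta\,b(L_\delta))=\rho_*$ a.s.
\end{cor}
\begin{proof}
Let $B$ be a closed ball in the interior of $K$. For small $\delta$, $\omega(\delta)$ lies between the maxima of $\Delta_B$ and of $\Delta_K$ over $\{\tau_E\le\delta\}$. Theorem \ref{three} applies to both sets. For $u=\delta^Ev$ with $0<\tau_E(v)\le1$, we have $L(u)=L_\delta-q\log\rho(v)\ge L_\delta-C$. Since $b'(L)=\beta^{1/\al}L^{-1/\al}$, it follows that $\rho(v)|b(L(u))-b(L_\delta)|\le CL_\delta^{-1/\al}$. This proves the first part of \eqref{om}.

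The continuous field $\delta^{-1}S(\delta^E\cdot)$ has the law of $S$. Also $b(L_\delta)$ tends to $0$ if $\al<1$, and to $+\infty$ if $\al\ge1$. The two limit laws follow.

Now use \eqref{decomp} with $\mu^\al=M\log L(u)$, where the random constant $M$ is so large that $|R_u(\la)|\le\beta\mu^\al/2$ for all small $u$. As $\La_u\ge0$, we get
$$S(u)/\rho(u)\ge-m(\mu)-\beta\mu^{\al-1}/2 .$$
Take $u=\delta^Ev$ with $v\in\mathcal M$. If $\al\ge1$, this gives $\Gamma(\delta)\ge(1-o(1))\rho_*b(L_\delta)$. If $\al<1$, it gives $\Gamma(\delta)\ge\bC^{-1}(\log L_\delta)^{1-1/\al}$ for small $\delta$. In both cases the error in \eqref{om} is $o(\Gamma(\delta))$. For $\al\ge1$, the lower limit is therefore at least $\rho_*$. It equals $\rho_*$ because $\omega(\delta)/(\delta b(L_\delta))\to\rho_*$ in probability.
\end{proof}

Let us finally return to \eqref{BL}. The next statement contains it, with $1/\al$ in place of $1/\al+1/2$, and contains the optimal power found in \cite{AX}.

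\begin{cor}
Let $\varphi$ be positive and nondecreasing on $[1,\infty)$. Almost surely,
$$\lim_{\delta\downarrow0}\ \sup_{\substack{x,y\in K\\0<\|x-y\|\le\delta}}\frac{|X(x)-X(y)|}{\tau_E(x-y)\,\varphi(|\log\tau_E(x-y)|)}$$
equals $0$ if $\int_1^\infty\varphi(t)^{-\al}dt<\infty$, and equals $+\infty$ otherwise.
\end{cor}
\begin{proof}
Write $t_n=\la(u)w_n(u)$, $L=L(u)$ and $J=J(u)$, with $u$ small. Theorem \ref{main} and the inequality $g(t)\le t(t\wedge1)$ give
$$\Delta_K(u)\le2L/\la(u)+\sum_nw_n(u)(t_n\wedge1).$$
Let $T_j$ be the sum of the $z_n'>1$ in shell $j$. By \eqref{shell}, the indices with $z_n'>1$ contribute at most $C\rho(u)T_J^*$, where $T_J^*=\sum_j2^{-\ve_0|j-J|}T_j$. We have $\dP(T_j>x)\le Cx^{-\al}$, and a union bound gives the same estimate for $T^*_J$.

The sum of $z_n'^2\ind_{z'_n\le1}$ over shell $j$ has exponential moments, so it is at most $\bC\log(2+|j|)$. By \eqref{hr} and Lemma \ref{unif}(b), $\sum(t_n\wedge1)^2=O(L)$. By \eqref{shell} and the Cauchy--Schwarz inequality, the indices with $z_n'\le1$ contribute $O(\rho(u)\sqrt{L\log L})$. Thus
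$$\Delta_K(u)\le\bC\rho(u)\big(T_J^*+\sqrt{L\log L}\,\big).$$
If the integral converges, then $t^{1/\al}=o(\varphi(t))$, and $T_J^*=o(\varphi(J/2))$ a.s.\ by the Borel--Cantelli lemma. Since $|\log\tau_E(u)|\ge J/2$, the limit is $0$.

Conversely, let $B$ be a closed ball in the interior of $K$. Since $g(t)\ge t/2-C$, Theorem \ref{main} gives $\Delta_B(u)\ge\frac12\max_nw_n(u)$ for small $u$. Take $u_j=2^{-jE}u_0$ with $\tau_E(u_0)=1$. The maxima of $2^jw_n(u_j)$ over $n$ in shell $j$ are i.i.d., with a tail of order $x^{-\al}$. If the integral diverges, they a.s.\ exceed any given multiple of $\varphi(j)$ infinitely often. As $|\log\tau_E(u_j)|\le j$, the limit is infinite.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{unif}]
For $f=g$ or $f=h$ we have $|f'(t)|\le t$. By the Cauchy--Schwarz inequality, $|\sum f(\la w_n(u))-\sum f(\la'w_n(u'))|$ is at most
$$\big(\la\|w(u)\|+\la'\|w(u')\|\big)\big(|\la-\la'|\,\|w(u)\|+\la'\|w(u-u')\|\big).$$
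By Lemma \ref{l2}, the first factor is at most $\bC\mu\ell(u)^{2/\al}$, and the second at most $\bC\sqrt\ve\,\mu\ell(u)^{2/\al}$. The centering terms differ by at most $C\ve^{\al\wedge1}\mu^\al$. This proves (a).

For $j\in\mathbb Z$ and $i\ge1$, consider the block of pairs $(u,\la)$ with $2^j\le\rho(u)<2^{j+1}$ and $i\le\mu<i+1$. On it, $\mu+\ell(u)\asymp k$, where $k=2+|j|+i$. Choose at most $Ck^{D(q+1)}$ pairs, with $\mu\asymp i$, such that every pair of the block has one of them $k^{-D}$-close to it. If $D$ is large, (a) shows that passing to this pair changes $\tH$ by at most $\bC$. By Lemma \ref{bern}, for $A$ large, the probability that $|\tH|>A(i^{\al/2}\sqrt{\log k}+\log k)$ at one of the chosen pairs is at most $Ck^{-3}$. This is summable over $(j,i)$, and (b) follows from the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tail}]
For $s\in[1/2,2]$ let $\La(s)=\sum g(st_n)$, and let $\dQ_s$ have density $e^{sF-\La(s)}$. Under $\dQ_s$ the phases are independent. The variance of $t_n\cos\phi_n$ is of exact order $(t_n\wedge1)^2$, and its third absolute central moment is at most $C(t_n\wedge1)^2$. This is clear for bounded $t_n$. As $t_n\to\infty$, it follows from Laplace's method, by which $st_n(1-\cos\phi_n)$ converges with all moments to a Gamma$(1/2)$ variable.

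By the Berry--Esseen theorem, the distribution function of $F$ under $\dQ_s$ is within $CV^{-1/2}$ of the Gaussian one with mean $\La'(s)$ and variance $\La''(s)\asymp V$. Hence each unit interval has mass at most $C(1+V)^{-1/2}$. Moreover, for a large constant $C_0$ and $V\ge C_0^2$, the interval $(\La'(s),\La'(s)+C_0]$ has mass at least $cV^{-1/2}$. We now use
\begin{equation}\label{tilt}
\dP(F>a)=e^{\La(s)-sa}\,\dE_{\dQ_s}\big[e^{-s(F-a)};F>a\big].
\end{equation}
Taking $s=1$ and summing over unit intervals gives (a).

For (b), note that $\La'(1)=\La+\cH$. So there is $s\in[1/2,2]$ with $\La'(s)=a$ and $|s-1|\le C|a-\La-\cH|/V$. By convexity, $\La(s)-sa\ge\La-a-(s-1)(a-\La-\cH)$. Now restrict \eqref{tilt} to $F\le a+C_0$.

For (c), the probability is at most $e^{\La-a+1}\dQ_1(a-\eta<F\le a)$. Condition on all phases except one for which $t_n\in[1,2]$. This phase has a bounded density, and the angles whose cosine lies in a given interval of length $\eta$ have measure at most $C\sqrt\eta$.
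\end{proof}

\begin{proof}[Proof of Lemma \ref{freq}]
(a) We have $\mu^\al\dE\sin^2(\ip y\zeta/2)\ge c\,\mathcal J(v,y)$, where
$$\mathcal J(v,y)=\int\sin^2(\ip v\xi/2)\sin^2(\ip y\xi/2)\,\nu(d\xi).$$
Since $\mathcal J(s^Ev,s^Ey)=s^\al\mathcal J(v,y)$, it is enough to show that $\mathcal J\ge c$ when $\rho(v),\rho(y)\ge1$. In this case $\|v\|,\|y\|\ge c$. The part of the Euclidean unit ball on which one of the two factors is below $\ve$ then has Lebesgue measure at most $C\sqrt\ve$. As the density of $\nu$ is bounded below on this ball, (a) follows.

For (b) and (c) we may assume that $\mu=1$, since $\mu^{E^t}\zeta$ has density $p_{\mu^{-E}v}$. By \eqref{kernel},
$$p_v\le C\min(1,\psi)^{(1+\ve_0)\al}\psi^{-\al-q}.$$
As $|\{\psi\le s\}|=Cs^q$, this gives the second part of (c). The first part holds because $\int_{\psi\le1}p_v$ is positive and continuous on the compact set $\{\rho=1\}$.

The same bound shows that $p_v$ is bounded in $L^{k/(k-1)}$, uniformly in $v$, for some finite $k\ge2$. By the Hausdorff--Young inequality, $\int|\widehat{p_v}|^k\le C$. For $y\ne0$, let $\Theta\in[0,2\pi)$ be $\ip y\zeta$ reduced modulo $2\pi$. Its distribution function $\Phi_y$ is continuous, so $\Upsilon_y(\zeta)=2\pi\Phi_y(\Theta)$ is uniform. The Erd\H os--Tur\'an inequality \cite[Chapter 2]{KN} gives, for every integer $N\ge1$,
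$$|\Upsilon_y(\zeta)-\Theta|\le\sup_{0\le\theta<2\pi}|2\pi\Phi_y(\theta)-\theta|\le\frac{C_1}N+C_1\sum_{j=1}^N|\widehat{p_v}(jy)|.$$
Take $N=\lceil2C_1/\ve\rceil$, and let $\mathcal B$ be the set of $y$ such that $y=0$ or $|\widehat{p_v}(jy)|>\ve/(2C_1N)$ for some $1\le j\le N$. Markov's inequality gives $|\mathcal B|\le C\ve^{-2k-1}$, which proves (b).
\end{proof}

\end{document}
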